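\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=220mm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\qform}[1]{{\langle{#1}\rangle}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title[Elementary decomposition of involutions in degree $12$]{An elementary
proof of the decomposability of orthogonal involutions in degree $12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Qu\'eguiner-Mathieu and Tignol proved that an orthogonal involution of
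degree~$12$ whose discriminant and Clifford invariant vanish is a tensor
product of orthogonal involutions of degrees $6$ and~$2$, and they determined
the quaternion factor from the two discriminants. We give a short proof of
this theorem, valid over every field of characteristic different from~$2$,
that uses only linear algebra and textbook facts on central simple algebras.
A skew-symmetric element with central square is obtained from a spinor by an
explicit formula. This replaces the analysis of the open orbit of
$\Spin_{12}$ and of its stabilizer, as well as the passage through
hyperbolicity over a quadratic extension.
\end{abstract}

Quadratic forms of small dimension with trivial discriminant and trivial
Clifford invariant have a very constrained shape. In dimension~$12$,
Pfister~\cite[pp.~123--124]{Pfister} showed that they are exactly the products
of a binary form by a $6$-dimensional form of trivial discriminant. Both
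invariants are defined more generally for orthogonal involutions on central
simple algebras, and Pfister's theorem has been carried over to that setting
in two stages. Garibaldi and Qu\'eguiner-Mathieu~\cite[Th.~3.1]{GaQ} proved
that an involution of degree~$12$ with trivial invariants is a quadratic
extension of a unitary involution of degree~$6$. Qu\'eguiner-Mathieu and
Tignol~\cite[Th.~1.3]{QT} then obtained a tensor product decomposition. Their
result is Theorem~\ref{main.thm} below.

The proof in \cite{GaQ} and~\cite{QT} goes through algebraic groups. It starts
from Igusa's theorem~\cite{Igusa} that $\Spin_{12}$ has an open orbit in a
projective half-spin representation, and from his determination of the
stabilizer. The centralizer of the connected stabilizer is a torus of
rank~$1$, and the involution is hyperbolic over a splitting field of that
torus. A criterion of Bayer-Fluckiger, Shapiro and
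Tignol~\cite[Th.~3.3]{BST} converts this into a skew-symmetric element
$\delta$ with $\delta^2$ a nonzero scalar; the exceptional case of the
criterion is excluded by Pfister's theorem on $10$-dimensional forms. The
argument ends with a descent theorem for unitary
involutions~\cite[Th.~1.3]{QT:ext} and with Tao's description of the Clifford
algebra of a tensor product~\cite{Tao}.

The proof given here assumes none of these results. Its main point is that
$\delta$ can be written down directly over the base field: it is the value
$\mu(s)$ of the moment map at a spinor~$s$, see~\eqref{eq:mu}. To show that
$\mu(s)^2$ is a scalar, we check in Proposition~\ref{spinor.prop} that $\mu(s)$
takes isotropic vectors to isotropic vectors, by comparing degrees in an
exterior algebra. Once $\delta$ is available, the decomposition comes from the
fact that two pure quaternions lie in a plane (Proposition~\ref{dec.prop}).

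Several ingredients have antecedents. Over the complex numbers, the moment map
and the identity it satisfies are known from the study of the quartic
invariant of $\Spin_{12}$; see Hitchin~\cite[\S5]{Hitchin} and
Abuaf~\cite{Abuaf}. Removing the degree~$2$ component of a spinor is a
classical device, see \cite{Chevalley} and~\cite{Igusa}.
Proposition~\ref{dec.prop} is a form of \cite[Prop.~1.1]{QT} and of the descent
theorem behind it, and Lemma~\ref{Tao.lem} is a special case of Tao's formula.
We prove both in full, so that no work is left in the references. The change
of basis at the end of the proof of Theorem~\ref{main.thm} is taken from
\cite{GaQ} and~\cite{QT}. What the present paper adds is the rational
construction of $\delta$, with a verification that needs no information on
orbits or stabilizers.
\medbreak

In what follows, $F$ is a field with $\operatorname{char}F\neq2$, and
$(A,\sigma)$ is a central simple $F$-algebra of degree~$12$ with an orthogonal
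involution. Our reference for involutions is~\cite{KMRT}. We denote by $[A]$
the Brauer class of $A$, by $(a)$ the square class of $a\in F^\times$, by
$(a,b)$ a quaternion algebra or its Brauer class, and by $\Ad_q$ the split
algebra with involution adjoint to a quadratic form~$q$. The discriminant
$e_1$ of an orthogonal involution of degree~$2m$ is the square class of
$(-1)^m\Nrd(a)$, for any skew-symmetric unit~$a$. When $e_1(\sigma)=0$, the
Clifford algebra $C(A,\sigma)$ is a product $C_+\times C_-$ of central simple
algebras of degree~$32$, with $2[C_\pm]=0$ and $[C_+]+[C_-]=[A]$, see
\cite[(8.10), (9.12)]{KMRT}. The Clifford invariant $e_2(\sigma)$ is then the
common class of $C_+$ and $C_-$ modulo $\{0,[A]\}$. Thus $e_2(\sigma)=0$ means
that one of the two components is split.

\section{Spinors}

In this section we assume $e_1(\sigma)=e_2(\sigma)=0$, and we write a split
component of $C(A,\sigma)$ as $\End_F(S)$. Since $\deg A\equiv4\bmod8$, the
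canonical involution $\underline\sigma$ of $C(A,\sigma)$ restricts to a
symplectic involution on each component~\cite[(8.12)]{KMRT}. Hence the
$C(A,\sigma)$-module $S$ carries a nondegenerate alternating form $\omega$ with
\[
  \omega(\xi s,t)=\omega\bigl(s,\underline\sigma(\xi)t\bigr)
  \qquad\text{for $\xi\in C(A,\sigma)$ and $s$, $t\in S$.}
\]
Let $c\colon A\to C(A,\sigma)$ be the canonical linear map. The trace form of
$A$ is nondegenerate, so for each $s\in S$ there is a unique $\mu(s)\in A$ such
that
\begin{equation}
  \label{eq:mu}
  \Trd_A\bigl(\mu(s)a\bigr)=\omega\bigl(s,c(a)s\bigr)
  \qquad\text{for all $a\in A$.}
\end{equation}

\begin{prop}
\label{spinor.prop}
For every $s\in S$, the element $\mu(s)$ is skew-symmetric and
$\mu(s)^2\in F$. If $F$ is infinite, then $\mu(s)^2\neq0$ for some $s\in S$.
\end{prop}

\begin{proof}
The map $\mu$ is quadratic and compatible with scalar extension, and a nonzero
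polynomial over an infinite field takes a nonzero value. We may therefore
assume that $F$ is algebraically closed. Then $(A,\sigma)=\Ad_q$ for a
quadratic space $(V,q)$, whose polar form we denote by~$b$. By
\cite[(8.8)]{KMRT}, $C(A,\sigma)$ is the even Clifford algebra $C_0(q)$, the
involution $\underline\sigma$ reverses products of vectors, and $c$ sends the
endomorphism $z\mapsto x\,b(y,z)$ to $xy$. So \eqref{eq:mu} reads
\begin{equation}
  \label{eq:mu2}
  b\bigl(\mu(s)x,y\bigr)=\omega(s,xys)\qquad\text{for $x$, $y\in V$.}
\end{equation}
For $y=x$ the right side is $q(x)\omega(s,s)=0$, hence $\mu(s)$ is
skew-symmetric.

Fix a nonzero isotropic vector $x$. We claim that
\begin{equation}
  \label{eq:claim}
  q\bigl(\mu(s)x\bigr)=0\qquad\text{for all $s\in S$.}
\end{equation}
Choose a basis of $V$ consisting of mutually orthogonal hyperbolic pairs
$(w_1,f_1)$, \dots, $(w_6,f_6)$ with $w_1=x$, and let $W$ be the span of the
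$w_i$. Recall that the Clifford algebra of $q$ acts on the exterior algebra
$\Lambda=\Lambda W$, with $w_i$ acting by multiplication and $f_i$ by
contraction, and that the even and odd parts of $\Lambda$ are the two simple
$C_0(q)$-modules~\cite{Chevalley}. The element $p_i=w_if_i$ acts as the
projection onto the span of the monomials containing~$w_i$. The central element
$\prod_i(1-2p_i)$ of $C_0(q)$ thus acts as $1$ on the even part and as $-1$ on
the odd part. It changes sign when $w_6$ and $f_6$ are exchanged, so we may
assume
\[
  S=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4\oplus\Lambda^6 .
\]
The adjoint of $p_i$ for $\omega$ is $f_iw_i=1-p_i$. Hence two monomials are
orthogonal unless each $w_i$ occurs in exactly one of them. In particular,
\begin{equation}
  \label{eq:orth}
  \omega(\Lambda^k,\Lambda^\ell)=0\qquad\text{if $k+\ell\neq6$.}
\end{equation}

Write $s=s_0+s_2+s_4+s_6$ with $s_k\in\Lambda^k$, and suppose first that
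$s_2=0$. Let $U$ be the maximal totally isotropic subspace spanned by $w_1$,
$f_2$, \dots, $f_6$. For $y\in U$, the product $xy$ is a linear combination of
the $w_1f_i$ with $i\geq2$. These operators kill $\Lambda^0$ and $\Lambda^6$
and preserve $\Lambda^4$. Therefore $xys\in\Lambda^4$, and $\omega(s,xys)=0$
by~\eqref{eq:orth}. In view of~\eqref{eq:mu2}, we get
\begin{equation}
  \label{eq:U}
  \mu(s)x\in U^\perp=U\qquad\text{if $s_2=0$,}
\end{equation}
which proves \eqref{eq:claim} in this case.

For the general case, consider $g=1+\lambda w_iw_j$ with $\lambda\in F$ and
$i\neq j$. This element commutes with $x$ and satisfies
$\underline\sigma(g)=1-\lambda w_iw_j=g^{-1}$. For $y\in V$ we have
\[
  g^{-1}yg=y+\lambda b(y,w_i)w_j-\lambda b(y,w_j)w_i,
\]
so $\gamma\colon y\mapsto g^{-1}yg$ is an isometry of $(V,q)$.
By~\eqref{eq:mu2},
\[
  b\bigl(\mu(gs)x,y\bigr)=\omega(s,g^{-1}xygs)=b\bigl(\mu(s)x,\gamma(y)\bigr),
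\]
that is, $\mu(s)x=\gamma\bigl(\mu(gs)x\bigr)$. Replacing $s$ by $gs$ thus does
not change $q\bigl(\mu(s)x\bigr)$. It leaves $s_0$ fixed and adds
$\lambda s_0\,w_i\wedge w_j$ to $s_2$. If $s_0\neq0$, finitely many such
replacements lead to $s_2=0$. So the polynomial function
$s\mapsto q\bigl(\mu(s)x\bigr)$ vanishes whenever $s_0\neq0$, hence everywhere,
and \eqref{eq:claim} is proved.

Since $x$ was an arbitrary isotropic vector, the quadratic form $q\circ\mu(s)$
vanishes on the zero set of the irreducible polynomial~$q$. It is therefore a
scalar multiple of $q$, which means that
$\sigma\bigl(\mu(s)\bigr)\mu(s)=-\mu(s)^2$ lies in $F$.

Finally, take $s=1+\varepsilon$ with $\varepsilon=w_1\wedge\cdots\wedge w_6$.
By \eqref{eq:mu2} and~\eqref{eq:orth},
\[
  b\bigl(\mu(s)x,w_i\bigr)=\omega(s,w_1\wedge w_i)=0
  \qquad\text{and}\qquad
  b\bigl(\mu(s)x,f_1\bigr)=\omega(1,\varepsilon).
\]
Here $\omega(1,\varepsilon)\neq0$, because $\omega$ is nondegenerate. Together
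with~\eqref{eq:U}, this shows that $\mu(s)x$ is a nonzero vector in
$U\cap W^\perp=Fx$. So $\mu(s)$ has a nonzero eigenvalue, and $\mu(s)^2\neq0$.
\end{proof}

\section{Decomposability}

We now drop the assumption on the invariants of $\sigma$, and show that an
element of the kind just constructed always lies in a quaternion factor.

\begin{prop}
\label{dec.prop}
Let $\delta\in A$ be a skew-symmetric element whose square $d$ lies in
$F^\times\setminus F^{\times2}$, and let $K=F(\delta)$. Then
\[
  (A,\sigma)=(A_0,\sigma_0)\otimes(H,\rho),
\]
where $\deg A_0=6$, $\deg H=2$, the involutions $\sigma_0$ and $\rho$ are
orthogonal, and $e_1(\rho)=(d)$. Moreover, $A_0$ can be chosen so that it is
either split or not split by $K$.
\end{prop}

\begin{proof}
The centralizer $B$ of $K$ is a central simple $K$-algebra of degree~$6$, on
which $\sigma$ induces a unitary involution. It is Brauer-equivalent to
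$A\otimes_FK$, so its exponent divides~$2$ and its index is $1$ or~$2$. Thus
$B=M_n(E)$, where either $E=K$ and $n=6$, or $E$ is a quaternion division
algebra over $K$ and $n=3$. By \cite[(3.1), (4.2)]{KMRT}, the restriction of
$\sigma$ to $B$ is adjoint to a hermitian form over $(E,\theta)$, for some
$K/F$-unitary involution $\theta$. After diagonalizing this form, we have
\[
  \sigma(X)=h^{-1}\theta(X)^th\quad\text{for $X\in B$,}
  \qquad h=\diag(h_1,\ldots,h_n),\quad\theta(h_i)=h_i.
\]
Replacing $\theta$ by $\Int(h_1^{-1})\circ\theta$ and $h$ by $h_1^{-1}h$, we
may assume $h_1=1$.

We look for a central simple $F$-algebra $E_0\subset E$, of the same degree as
$E$, that contains the $h_i$ and on which $\theta$ restricts to an orthogonal
involution. If $E=K$, take $E_0=F$. Otherwise, let $P$ be the $F$-space of
$\theta$-symmetric pure quaternions. The space of all pure quaternions is
$\theta$-stable, hence equal to $P\oplus\delta P$. So $\dim_FP=3$, and the
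symmetric elements of $E$ form the space $F\oplus P$. The square of a nonzero
element of $P$ is a symmetric element of $K^\times$, hence $p\mapsto p^2$ is an
anisotropic $F$-valued quadratic form on~$P$. Choose a plane in $P$ containing
the pure parts of $h_2$ and $h_3$, and an orthogonal basis $u$, $v$ of this
plane. Then $uv=-vu$, and
\[
  E_0=F\oplus Fu\oplus Fv\oplus Fuv
\]
is a quaternion $F$-algebra containing $h_1$, $h_2$, $h_3$. As $\theta$ fixes
$1$, $u$, $v$ and negates $uv$, it is orthogonal on $E_0$.

In both cases, $A_0=M_n(E_0)$ is a $\sigma$-stable central simple $F$-algebra
of degree~$6$, and the restriction $\sigma_0$ of $\sigma$ is orthogonal. The
centralizer $H$ of $A_0$ in $A$ is a $\sigma$-stable quaternion algebra, and
$A=A_0\otimes H$. The restriction $\rho$ of $\sigma$ to $H$ is orthogonal by
\cite[(2.23)]{KMRT}. Since $A_0\subset B$, we have $\delta\in H$, whence
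$e_1(\rho)=\bigl(-\Nrd_H(\delta)\bigr)=(d)$. The last assertion holds because
$A_0$ is split if $E=K$, while $A_0\otimes_FK\simeq B$ is not split otherwise.
\end{proof}

Recall that a quaternion algebra with orthogonal involution $(H,\rho)$ of
discriminant $(d)$ has generators $\delta$, $j$ such that
\begin{equation}
  \label{eq:H}
  \delta^2=d,\quad j^2=\nu\in F^\times,\quad j\delta=-\delta j,\quad
  \rho(\delta)=-\delta,\quad\rho(j)=j.
\end{equation}
Thus $H=(d,\nu)$, and $\rho(u)=\delta^{-1}\overline u\delta$, where the bar
denotes quaternion conjugation. The next lemma is due to Tao~\cite{Tao}. The
reduction to the split case in its proof is standard; compare
\cite[2.1]{GaQ}.

\begin{lem}
\label{Tao.lem}
Suppose $(A,\sigma)=(A_0,\sigma_0)\otimes(H,\rho)$, where $\sigma_0$ and $\rho$
are orthogonal involutions of degrees $6$ and $2$, with discriminants $(d_0)$
and $(d)$. Then $e_1(\sigma)=0$, and $e_2(\sigma)$ is the class of
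$[H]+(d,d_0)$ modulo $\{0,[A]\}$.
\end{lem}

\begin{proof}
We use the notation of~\eqref{eq:H}. Since $\Nrd_A(1\otimes\delta)=d^6$, we
have $e_1(\sigma)=0$. By Amitsur's theorem~\cite[Th.~5.4.1]{GS}, the Brauer
classes split by the function field of the Severi--Brauer variety of $A$ are
$0$ and $[A]$. So it is enough to compute $e_2(\sigma)$ when $A$ is split. If
$d$ is then a square, $\sigma$ is hyperbolic and $H$ is split, and both classes
vanish. Assume that $K=F(\delta)$ is a field.

We have $A_0\simeq M_3(H)$, and $\sigma_0(X)=G^{-1}\overline X^tG$ for some
invertible matrix $G=-\overline G^t$. As $\sigma_0(G)=-G$, we may take
$d_0=-\Nrd(G)$. Identify $A$ with $\End_F(H^3)$ by letting $X\otimes u$ act as
$x\mapsto Xx\overline u$. Since $\overline u\delta=\delta\rho(u)$, the
involution $\sigma$ is adjoint to the bilinear form
\[
  \Trd_H(\delta\,\overline x^tGy)=\Tr_{K/F}k(x,y),
  \qquad\text{where $k(x,y)=\delta\,\pi(\overline x^tGy)$}
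\]
and $\pi\colon H=K\oplus jK\to K$ is the projection. Now $k$ is a hermitian
form on the right $K$-vector space $H^3$. The hermitian form
$\pi(\overline x^ty)$ is the sum of three copies of $\qform{1,-\nu}$, and $G$
acts on $H^3$ with $K$-determinant $\Nrd(G)$. Hence $k$ has determinant
$\delta^6(-\nu)^3(-d_0)=d^3\nu^3d_0$, modulo norms from $K$. If
$k\simeq\qform{\lambda_1,\ldots,\lambda_6}$, then $\sigma$ is adjoint to
$\qform{1,-d}\otimes\qform{\lambda_1,\ldots,\lambda_6}$, whose Clifford
invariant is
\[
  (d,-\lambda_1\cdots\lambda_6)=(d,-d\nu d_0)=[H]+(d,d_0).\qedhere
\]
\end{proof}

We can now prove the theorem of Qu\'eguiner-Mathieu and Tignol.

\begin{thm}
\label{main.thm}
For a central simple $F$-algebra with orthogonal involution $(A,\sigma)$ of
degree~$12$, the following are equivalent:
\begin{enumerate}
\item[(a)]
  $e_1(\sigma)=e_2(\sigma)=0$;
\item[(b)]
  there are central simple $F$-algebras with orthogonal involution
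  $(A_0,\sigma_0)$ and $(H,\rho)$, of degrees $6$ and $2$ and with
  discriminants $(d_0)$ and $(d)$ respectively, such that
  \[
    (A,\sigma)\simeq(A_0,\sigma_0)\otimes(H,\rho)
    \quad\text{and}\quad H\simeq(d,d_0).
  \]
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{Tao.lem} shows that (b) implies~(a). Assume (a).

If $\sigma$ is hyperbolic, then $A\simeq M_2(A_0)$ for some algebra $A_0$,
which has exponent at most~$2$ and therefore carries an orthogonal involution
$\sigma_0$. The algebras with involution $(A,\sigma)$ and
$(A_0,\sigma_0)\otimes\Ad_{\qform{1,-1}}$ are both adjoint to the hyperbolic
hermitian form of the same dimension~\cite[(6.7)]{KMRT}, so (b) holds with
$d=1$. This covers finite fields, over which $A$ is split and every
even-dimensional quadratic form of trivial discriminant is hyperbolic.

Suppose now that $\sigma$ is not hyperbolic, so that $F$ is infinite.
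Proposition~\ref{spinor.prop} provides a skew-symmetric element
$\delta=\mu(s)$ with $\delta^2=d\in F^\times$. If we had $d=r^2$ with $r\in F$,
the idempotent $p=\frac12(1+r^{-1}\delta)$ would satisfy $\sigma(p)=1-p$, and
$\sigma$ would be hyperbolic. So $d$ is not a square, and
Proposition~\ref{dec.prop} gives a decomposition
$(A,\sigma)=(A_0,\sigma_0)\otimes(H,\rho)$ with $e_1(\rho)=(d)$. Write
$e_1(\sigma_0)=(d_0)$. By Lemma~\ref{Tao.lem}, the class $[H]+(d,d_0)$ is $0$
or $[A]$. In the first case (b) holds.

In the second case $[A_0]=(d,d_0)$ is split by $F(\sqrt d)$. By the last
assertion of Proposition~\ref{dec.prop}, $A_0$ is split, and so $(d,d_0)=0$.
Write $(A_0,\sigma_0)=\Ad_{\qform{\lambda_1,\ldots,\lambda_6}}$. Then $\sigma$
is adjoint to $\qform{\lambda_1,\ldots,\lambda_6}$, viewed as a hermitian form
over $(H,\rho)$. With $j$ and $\nu$ as in~\eqref{eq:H}, multiplying the first
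basis vector by $j$ turns $\lambda_1$ into $\rho(j)\lambda_1j=\nu\lambda_1$.
Hence
\[
  (A,\sigma)\simeq
  {\Ad_{\qform{\nu\lambda_1,\lambda_2,\ldots,\lambda_6}}}\otimes(H,\rho).
\]
The first factor now has discriminant $(\nu d_0)$, and
$(d,\nu d_0)=(d,\nu)=[H]$, as required in~(b).
\end{proof}

\begin{rem}
Pfister's theorem was not used, and it is recovered along the way. Let $\psi$
be a nonhyperbolic $12$-dimensional form with trivial discriminant and trivial
Clifford invariant, and apply Propositions~\ref{spinor.prop}
and~\ref{dec.prop} to $\Ad_\psi$. The algebra $A_0$ is Brauer-equivalent to
$H$, hence split by $F(\sqrt d)$, so both factors are split. Thus
$\psi\simeq\qform{\lambda_1,\ldots,\lambda_6}\otimes\qform{1,-d}$, and
$(d,d_0)=0$ for $d_0=-\lambda_1\cdots\lambda_6$. As $d_0$ is a similarity
factor of $\qform{1,-d}$, we may replace $\lambda_1$ by $d_0\lambda_1$, which
makes the discriminant of the first factor trivial.
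\end{rem}

\begin{thebibliography}{99}

\bibitem{Abuaf}
R.~Abuaf, \emph{On quartic double fivefolds and the matrix factorizations of
exceptional quaternionic representations}, arXiv:1709.05217.

\bibitem{BST}
E.~Bayer-Fluckiger, D.~B.~Shapiro and J.-P.~Tignol, \emph{Hyperbolic
involutions}, Math. Z. \textbf{214} (1993), 461--476.

\bibitem{Chevalley}
C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University
Press, New York, 1954.

\bibitem{GaQ}
S.~Garibaldi and A.~Qu\'eguiner-Mathieu, \emph{Pfister's theorem for orthogonal
involutions of degree~$12$}, Proc. Amer. Math. Soc. \textbf{137} (2009),
1215--1222; arXiv:0802.1172.

\bibitem{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology},
Cambridge Studies in Advanced Mathematics 101, Cambridge University Press,
2006.

\bibitem{Hitchin}
N.~Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54}
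(2003), 281--308; arXiv:math/0209099.

\bibitem{Igusa}
J.-I.~Igusa, \emph{A classification of spinors up to dimension twelve}, Amer.
J. Math. \textbf{92} (1970), 997--1028.

\bibitem{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of
involutions}, Colloquium Publications 44, American Mathematical Society,
Providence, RI, 1998.

\bibitem{Pfister}
A.~Pfister, \emph{Quadratische Formen in beliebigen K\"orpern}, Invent. Math.
\textbf{1} (1966), 116--132.

\bibitem{QT:ext}
A.~Qu\'eguiner-Mathieu and J.-P.~Tignol, \emph{Outer automorphisms of classical
algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018),
113--141; arXiv:1610.05081.

\bibitem{QT}
A.~Qu\'eguiner-Mathieu and J.-P.~Tignol, \emph{Decomposability of orthogonal
involutions in degree~$12$}, Pacific J. Math. \textbf{304} (2020), 169--180;
arXiv:1911.01782.

\bibitem{Tao}
D.~Tao, \emph{The generalized even Clifford algebra}, J. Algebra \textbf{172}
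(1995), 184--204.

\end{thebibliography}

\end{document}
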